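\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\hW}{\widehat W}

\begin{document}
\title{The Critical Window for Total Acquisition in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put a unit weight on every vertex of a graph $G$, and allow a vertex to take the entire weight of any neighbour that is no heavier. The total acquisition number $a_t(G)$ is the least number of vertices on which all the weight can be gathered. Bal, Bennett, Dudek, and Pra\l at proved that the threshold for $a_t(\G(n,p))=1$ is $np=(1+o(1))\log_2 n$, and left the critical window open.

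We locate this threshold up to an additive $o(1)$ in $np$. It lies below $\log_2 n$ by $(1+o(1))\sqrt{\log_2 n\cdot\log\log n}$. We also prove a hitting time version, and we determine $a_t(\G(n,p))$ asymptotically whenever $np\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Acquisition models the collection of information in a network in which a smaller holding must always be merged into a larger one. Every vertex of a graph $G$ starts with weight 1. In a \textbf{total acquisition move}, a vertex takes all the weight of a neighbour whose weight does not exceed its own. The \textbf{total acquisition number} $a_t(G)$ is the least number of vertices of positive weight that a sequence of such moves can leave.

The parameter goes back to Lampert and Slater~\cite{LS}, and deciding whether $a_t(G)=1$ is NP-complete~\cite{SW}. Answering a question from~\cite{LPWWW}, Bal, Bennett, Dudek, and Pra\l at~\cite{BBDP} showed that $p=\log_2n/n$ is a sharp threshold for $a_t(\G(n,p))=1$. They also showed that $a_t(\G(n,p))=n^{1-c+o(1)}$ with high probability when $np\sim c\log_2n$ and $0<c<1$. They asked what happens in the critical window, and for a finer description of the sparser range. As far as we know, neither estimate has been improved. Later work treats random geometric graphs~\cite{IMP} and unit acquisition, whose hitting time is that of connectivity~\cite{GKP}. For the related problem of broadcasting in $\lceil\log_2n\rceil$ rounds in $\G(n,p)$, see~\cite{FM,Chen}.

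\bigskip

We address both questions by means of a branching process. Let $T_d$ be the Galton--Watson tree with $\Po(d)$ offspring, let $W$ be the largest weight that its root can acquire, and put
\[
q_d(w)=\Prob(W\ge w).
\]
These probabilities are determined by a finite recursion (Lemma~\ref{lem:cap}). For $n\ge2$ the function $d\mapsto q_d(n)$ increases continuously and strictly from 0 to 1. Define $d^*=d^*(n)$ by $q_{d^*}(n)=1/n$. Our main result is as follows.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, with high probability,
\begin{align*}
a_t(\G(n,p))=1&\quad\text{if } np\ge d^*+C\sqrt{\log\log n/\log n},\\
a_t(\G(n,p))>1&\quad\text{if } np\le d^*-C\sqrt{\log\log n/\log n}.
\end{align*}
Moreover, with $L=\log_2n$,
\[
d^*=L-\sqrt{L\log\frac{L}{2\pi}}-(1+o(1))\sqrt{\frac{L}{\log L}}.
\]
\end{theorem}

Thus $p=\log_2n/n$ is already above the window, and the window is narrower than the one for connectivity.

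We can also identify the edge at which the property appears. Call a finite rooted tree an \textbf{acquisition tree} if its root can acquire all of its weight. An \textbf{$h$-crown of weight $w$} is the rooted tree formed by the vertices of depth at most $h$ in some acquisition tree of order $w$. If $G$ has $n$ vertices and $a_t(G)=1$, then $G$ obviously contains an $h$-crown of weight $n$. This local necessary condition turns out to be sufficient, although the crowns below involve only $n^{o(1)}$ vertices.

\begin{theorem}\label{thm:hit}
Let $h=\lceil(\log n)^{3/4}\rceil$, and add the edges of $K_n$ one at a time in uniformly random order. With high probability, the first graph that contains an $h$-crown of weight $n$ has total acquisition number~$1$.
\end{theorem}

Finally, we determine the parameter itself. Let
\[
\Lambda(d)=\max\{w\in\mathbb N: q_d(w)\ge1/w\}.
\]

\begin{theorem}\label{thm:value}
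Fix $\eps>0$, and let $p=1-e^{-d/n}$ where $d=d(n)\to\infty$. With high probability,
\[
(1-\eps)\frac{n}{\Lambda(d)}\le a_t(\G(n,p))\le\left\lceil(1+\eps)\frac{n}{\Lambda(d)}\right\rceil .
\]
Moreover, $\log_2\Lambda(d)=d+\sqrt{d\log(d/2\pi)}+(1+o(1))\sqrt{d/\log d}$.
\end{theorem}

In particular, if $n/\Lambda(d)$ tends to a finite limit $x$ that is not an integer, then $a_t(\G(n,p))=\lceil x\rceil$ with high probability.

\subsection{Notation and Conventions}
Logarithms without a base are natural, and \textbf{w.h.p.} (with high probability) means with probability tending to 1 as $n\to\infty$. We always write $p=1-e^{-d/n}$, so that $d=np+O(np^2)$ for small $p$, and $\Bin(n,p)$ is stochastically dominated by $\Po(d)$. Estimates are asserted for large $d$. The letters $c,C$ denote positive constants that may change from line to line. In a rooted tree, $D(v)$ is the number of children of $v$, and $D$ is that of the root. We abbreviate $q=q_d$ and $\mu(w)=d\,q(w)$.

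We use the following standard tools.
\begin{itemize}
\item \textbf{Chernoff bounds.} Let $X$ be binomial or Poisson with mean $\lambda$. Then $e^{-\lambda}(e\lambda/x)^x$ bounds $\Prob(X\le x)$ for $x\le\lambda$, and $\Prob(X\ge x)$ for $x\ge\lambda$. Also $\Prob(X\le\lambda-t)\le e^{-t^2/2\lambda}$ and $\Prob(X\ge\lambda+t)\le e^{-t^2/(2\lambda+t)}$.
\item \textbf{Sampling}~\cite{Hoe}. If $X$ is hypergeometric and $Y$ is the corresponding binomial variable, then $\E z^X\le\E z^Y$ for $z>0$.
\item \textbf{Mecke's formula}~\cite{LP}. If $\Pi$ is a multiset of $\Po(d)$ independent copies of a variable $W'$, which is independent of $\Pi$, then $\E\sum_{a\in\Pi}g(a,\Pi-a)=d\,\E g(W',\Pi)$ for $g\ge0$.
\item \textbf{The BK inequality}~\cite{BK}. The probability that two increasing events in $\G(n,p)$ have edge-disjoint witnesses is at most the product of their probabilities.
\end{itemize}

Section~\ref{sec:warm} contains an outline and three elementary lemmas. We study $T_d$ in Section~\ref{sec:tree} and give the embedding argument in Section~\ref{sec:complete}. Theorems~\ref{thm:main} and~\ref{thm:hit} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:value} in Section~\ref{sec:value}. Open problems are in Section~\ref{sec:end}.

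\section{Warming up}\label{sec:warm}

We first explain informally where the threshold comes from. Let $P_j=\Prob(\Po(d)\ge j)$. A vertex with $j$ children can acquire at most $2^j$. The root of $T_d$ has about $dP_j$ children that might reach $2^j$, and each of them can at most double its weight. The other children supply at most about $d2^j$ in total. This suggests that $\log_2W$ can hardly exceed
\[
\kappa=\min_{j\ge d}\,(j+dP_j).
\]
The minimum is attained at the first $j^*\ge d$ with $d\,\Prob(\Po(d)=j^*)\le1$. For $0\le x=O(\sqrt{d\log d})$, Stirling's formula gives
\[
\Prob(\Po(d)=d+x)=(2\pi d)^{-1/2}\exp\big(-x^2/2d+O(d^{-1/2}\log^{3/2}d)\big).
\]
Hence $j^*=d+\sqrt{d\log(d/2\pi)}+O(\log d)$ and $dP_{j^*}\sim d/(j^*-d)$, so that
\begin{equation}\label{eq:kappa}
\kappa=d+\sqrt{d\log(d/2\pi)}+(1+o(1))\sqrt{d/\log d}.
\end{equation}
Three problems stand between this picture and a proof.

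\textbf{Problem 1:} We need $q_d(w)$ when it is as small as $1/w$. There is no closed formula, but we can show that it changes quickly with both $w$ and $d$.

\textbf{Problem 2:} At the hitting time a crown may have no slack, so it must be extended to subtrees of exactly prescribed orders. We finish with a flow argument in place of a matching.

\textbf{Problem 3:} Looking for a crown exposes all the edges at many vertices that the crown does not use, and these must be covered too. We explore so as to keep such vertices within distance two of the unexposed graph.

\bigskip

A rooted tree is an acquisition tree exactly when the subtrees at the children of the root are acquisition trees whose orders can be listed as $s_1,s_2,\dots$ with $s_i\le1+s_1+\dots+s_{i-1}$ (compare~\cite{LPWWW,BBDP}). In particular, the order of a subtree at least halves from parent to child. The edges used by a sequence of moves form a forest, so $a_t(G)$ is the least number of disjoint acquisition trees in $G$ that cover $V(G)$.

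In a locally finite rooted tree, the \textbf{capacity} $W(v)$ is the largest order of an acquisition tree rooted at $v$ and consisting of descendants of $v$. Put $f_a(x)=x+\min(x,a)$. For a multiset $\Pi=\{a_1\le\dots\le a_m\}$, let $F(\Pi)=f_{a_m}\circ\dots\circ f_{a_1}(1)$.

\begin{lemma}\label{lem:cap}
Let $\Pi$ be the multiset of capacities of the children of $v$.
\begin{enumerate}
\item $W(v)=F(\Pi)$, and every order from $1$ to $W(v)$ is attained. No other ordering of $\Pi$ gives a larger value than $F(\Pi)$.
\item Adding an element to $\Pi$ at most doubles $F$. Also $W(v)\le2^{D(v)}$ and $W(v)\le1+\sum_{a\in\Pi}a$.
\item Deleting an edge at most halves $W(v)$. Hence a graph containing an $h$-crown of weight $w$ rooted at $v$ still contains one of weight $\lceil w/2\rceil$ after an edge is deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
An acquisition tree of order $w\ge2$ contains one of order $w-1$ with the same root: recursively delete a vertex from its last subtree. So the most that $v$ can take from its children in a given order is the corresponding composition of the maps $f_a$, applied to 1. For $a\le b$,
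\[
f_b(f_a(x))=\min(4x,\,2x+b,\,2x+2a,\,x+a+b)\ge f_a(f_b(x)),
\]
so the increasing order is best. This proves (i) and shows that $F$ is monotone. An added element is at best infinite, in which case it comes last and doubles the value. This gives (ii). Deleting an edge therefore at most halves the capacity of its upper end. Since $f_{a/2}(x/2)=f_a(x)/2$, the same holds for every ancestor. For the last assertion, apply this to the acquisition tree from which the crown comes.
\end{proof}

Define
\[
k_0=\lfloor d-d^{2/3}\rfloor,\qquad k_1=\lfloor d+\sqrt d\rfloor .
\]
Suppose that integers $\xi_1,\dots,\xi_m\ge0$ arrive in turn, and each takes the highest free \textbf{slot} in $\{0,\dots,m-1\}$ that does not exceed it. Call $i\in\{1,\dots,m-1\}$ \textbf{crowded} if more than $i$ of the integers are less than $i$.

\begin{lemma}\label{lem:park}
If no $i$ is crowded, then every integer finds a slot. Suppose further that $m\le2d$ and that, given its predecessors, each $\xi_j$ satisfies, for $1\le i<m$,
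\begin{equation}\label{eq:park}
\Prob(\xi_j<i)\le
\begin{cases}
e^{-0.9d}&\text{if } i\le d/50,\\
e^{-d^{1/3}/3}&\text{if } i\le k_0,\\
0.9&\text{if } i\le k_1.
\end{cases}
\end{equation}
Then the probability that some $i\le k_0$ is crowded is at most $e^{-3d/2}$. If $m\le k_1$, the probability that some $i$ is crowded is at most $e^{-d/11}$.
\end{lemma}

\begin{proof}
At the first failure, let $i$ be the lowest free slot. The failing integer and the $i$ occupants of the lower slots are all less than $i$, so $i$ is crowded. The first probability is at most
\[
\sum_{i\ge1}(2de^{-0.9d})^{i+1}+d\,2^{2d}e^{-d^{4/3}/150}.
\]
If $m\le k_1$, the indices $i>k_0$ contribute at most a further $\binom{k_1}{k_0}0.9^{k_0}\le e^{-d/10}$.
\end{proof}

By the Chernoff bounds and the central limit theorem, \eqref{eq:park} holds with room to spare for $\Po(d)$, and for $\Bin(n',p)$ when $n'=(1-O(e^{-cd}))n$ and $n\ge2^d$.

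The next lemma is an instance of McDiarmid's coupling~\cite{McD}.

\begin{lemma}\label{lem:mcd}
Let $\mathcal F$ be a family of finite rooted trees. The probability that $\G(n,p)$ contains a member of $\mathcal F$ rooted at a given vertex $v$ is at most the probability that $T_d$ contains one rooted at its root.
\end{lemma}

\begin{proof}
Consider the tree of all paths in $K_n$ that start at $v$. Each of its edges is a copy of an edge of $K_n$. A subtree of $K_n$ rooted at $v$ lifts to a subtree that uses at most one copy of each edge. Let $\mathcal E$ be the event that some lift of a member of $\mathcal F$ is entirely present.

At first, let all copies of an edge share one coin of bias $p$. Then, for one edge of $K_n$ at a time, give its copies independent coins. Given the other coins, either $\mathcal E$ is already decided, or it holds exactly when one of a nonempty set of copies is present. So $\Prob(\mathcal E)$ never decreases. At the end, the component of the root is dominated by $T_d$.
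\end{proof}

\section{The Galton--Watson tree}\label{sec:tree}

In this section $\Pi$ is the multiset of capacities of the children of the root of $T_d$. It is a Poisson process with $\mu(w)$ points in $[w,\infty)$ on average. Put $y=d^{1/4}\log d$ and $k_2=\lfloor\kappa-y\rfloor$. Let $\eta_m$ be the probability that $F(\{W_1,\dots,W_m\})<2^m$, where the $W_i$ are independent copies of $W$. Clearly $q(2^m)\ge(1-\eta_m)P_m$.

\begin{lemma}\label{lem:eta}
We have $\eta_m\le e^{-3d/2}$ for $m\le k_0$, $\eta_m\le e^{-d/11}$ for $m\le k_1$, and $\eta_m\le1/d$ for $m\le k_2$.
\end{lemma}

\begin{proof}
Use induction on $m$, with $\xi_j=\lfloor\log_2W_j\rfloor$. If every $\xi_j$ finds a slot, then $F\ge2^m$. For $i<m$ we have $\Prob(\xi_j<i)\le1-P_i+\eta_i$, so \eqref{eq:park} holds. Lemma~\ref{lem:park} gives the first two bounds.

For $k_1<m\le k_2$ it remains to consider $k_0<i<m$. Such an $i$ is crowded when a $\Bin(m,q(2^i))$ variable, whose mean is at least $dP_i-1$, is less than $m-i$. If $i<d$, the mean is at least $d/4$, while $m-i\le2d^{2/3}$. If $i\ge d$, the mean is at least $\kappa-i-1\ge(m-i)+y-1$, while $m-i+y\le2\sqrt{d\log d}$. In both cases the probability is at most $\exp(-c\log^{3/2}d)$, and we may sum over $i$.
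\end{proof}

Next we show that $\mu$ cannot fall abruptly.

\begin{lemma}\label{lem:reg}
If $u\ge1$ is a power of two, then $\mu(u)\le\mu(2u)+\sqrt{2\mu(2u)}$.
\end{lemma}

\begin{proof}
Let $N$ count the points of $\Pi$ that are at least $u$. Mecke's formula and Lemma~\ref{lem:cap}(ii) give $\E[N;W\ge u]\le\mu(u)q(u/2)$. If some $a\in\Pi$ has $a\ge u$ and $F(\Pi-a)\ge u$, then $W\ge2u$. Give each such $a$ mass $1/N$. By Mecke's formula and Jensen's inequality,
\[
q(2u)\ge\mu(u)\,\E\Big[\frac1{N+1};W\ge u\Big]\ge\frac{\mu(u)q(u)}{1+\E[N\mid W\ge u]}.
\]
Consequently
\[
\frac{q(u)}{q(2u)}\le\frac{q(u/2)}{q(u)}+\frac1{\mu(u)}.
\]
Put $\nu_j=1/\mu(2^j)$ and $x_j=\nu_{j+1}/\nu_j-1\ge0$. Then $x_{-1}=0$ and $x_j\le x_{j-1}+\nu_j$. Hence $x_j^2-x_{j-1}^2\le2x_j\nu_j=2(\nu_{j+1}-\nu_j)$. Summing gives $x_j^2\le2\nu_{j+1}$, which is the claim.
\end{proof}

Let $\sigma=\sigma(d)$ be the least power of two with $\mu(\sigma)\le1/8$, and let $\theta=1/(20\sigma)$. To \textbf{scan up to} an integer $\tau\ge1$, start with weight 1, acquire from the children in increasing order of capacity, and stop as soon as the weight is at least $\tau$. Ties are broken by independent uniform marks. Let $U_\tau$ be the total capacity of the unscanned children. If $W\ge\tau$, then the weight at stopping is below $2\tau$, and so $W<2\tau+U_\tau$.

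\begin{lemma}\label{lem:tail}
The following hold.
\begin{enumerate}
\item $\log_2\sigma=\kappa+O(d^{1/4}\log d)$.
\item $d\,\E W\le20\sigma$. For integers $\tau\ge1$ and real $t\ge0$, we have $\Prob(U_\tau\ge t\mid W\ge\tau)\le e^{1-\theta t}$, and hence $q(2\tau+t)\le e^{1-\theta t}q(\tau)$.
\item $d^{-1}e^{-16w/\sigma}\le q(w)\le e^{2-w/(20\sigma)}$ for $w\ge\sigma/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:eta} gives $\mu(2^{k_2})\ge dP_{k_2}/2\ge y/2$, so $\sigma>2^{k_2}$. Conversely, let $N$ count the children of the root that have at least $j^*$ children. By Lemma~\ref{lem:cap}(ii), $W\le2^N(1+D2^{j^*})$. Here $N$ is Poisson with mean $dP_{j^*}\le\sqrt d$. Except with probability $o(1/d)$ we have $N\le dP_{j^*}+y$ and $D\le2d$, and then $W<2^{\kappa+2y}$.

(ii) Lemma~\ref{lem:reg} implies $\sqrt{\mu(u)}\le\sqrt{\mu(2u)}+1/\sqrt2$. Therefore
\[
\sum_{t=1}^{\sigma-1}\mu(t)\le\sigma\sum_{i\ge1}2^{-i}\big(1/\sqrt8+i/\sqrt2\big)^2\le5\sigma .
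\]
Let $W^{(r)}$ be the capacity of the root when $T_d$ is cut at depth $r$. Put $\psi_r=d\,\E[e^{\theta W^{(r)}}-1]$. Since $e^{\theta x}-1\le2\theta x$ for $0\le x<\sigma$, the values $W^{(r)}<\sigma$ contribute at most $1/2$ to $\psi_r$. In particular $\psi_0\le1/2$.

Now scan up to $\sigma$ in the tree cut at depth $r+1$. Given the scanned children, the unscanned ones form a restriction of the original Poisson process. So $e^{\theta U_\sigma}$ has conditional expectation at most $e^{\psi_r}$, and
\[
\psi_{r+1}\le\tfrac12+\mu(\sigma)e^{2\theta\sigma}e^{\psi_r}\le\tfrac12+\tfrac18e^{0.1+\psi_r}.
\]
By induction $\psi_r\le1$ for all $r$, and hence $d\,\E[e^{\theta W}-1]\le1$. This bounds $d\,\E W$. The same scanning argument now gives $\E[e^{\theta U_\tau}\mid W\ge\tau]\le e$, and Markov's inequality gives the rest.

(iii) The upper bound is (ii) with $\tau=1$. For powers of two $u\ge\sigma/2$, Lemma~\ref{lem:reg} gives $\mu(2u)\ge\mu(u)^2/6$. As $\mu(\sigma/2)>1/8$, we get $\mu(2^i\sigma/2)\ge48^{-2^i}$. Take the least $i\ge0$ with $2^i\sigma/2\ge w$, so that $2^i\le4w/\sigma$.
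\end{proof}

For an integer $w\ge2$, let $s_w(\Pi)$ be the least integer $a\ge0$ with $F(\Pi+a)\ge w$, and let $s_w(\Pi)=\infty$ if there is none. If $s_w(\Pi)$ is finite, then it is at most $w/2$, because subtree orders halve. We set $q(\infty)=0$.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda=\Lambda(d)=\Theta(d\sigma)$. For every $\eps>0$ there is $c>0$ such that $q((1+\eps)w)\le e^{-cd}q(w)$ for all integers $w\in[\Lambda/2,2\Lambda]$.
\end{lemma}

\begin{proof}
Since $\log_2\sigma\sim d$, Lemma~\ref{lem:tail}(iii) gives $\lfloor d\sigma/100\rfloor\le\Lambda\le20d\sigma$ and $q(2\Lambda)\ge e^{-Cd}$. For $\tau\le2\Lambda$, Jensen's inequality then gives
\[
\E[D\mid W\ge\tau]\le\log\big(\E e^D/q(\tau)\big)\le Cd .
\]
Let $\rho(w,t)$ be the maximum of $q(\tau+t)/q(\tau)$ over integers $1\le\tau\le w$. We claim that, for $w\le2\Lambda$ and $t\ge t_0>0$,
\begin{equation}\label{eq:rho}
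\rho(w,t)\le e^{1-\theta t_0}+Cd\,\rho(w/2,t-t_0).
\end{equation}

Suppose that $W\ge\tau+t$, and scan up to $\tau$. The case $U_\tau\ge t_0$ has probability at most $e^{1-\theta t_0}q(\tau)$. Otherwise $\tau\ge2$. Let $a$ be the capacity of the last scanned child, and let $x<\tau$ be the weight just before it is scanned. Then $x+\min(x,a)\ge\tau+t-t_0$. Write $s'=\max(1,s_\tau)$. It follows that $s'(\Pi-a)\le\tau-x$, and so $a\ge s'(\Pi-a)+t-t_0$. By Mecke's formula, the expected number of points $a$ with this last property is
\[
d\,\E\,q(s'(\Pi)+t-t_0)\le\rho(w/2,t-t_0)\,d\,\E\,q(s'(\Pi))=\rho(w/2,t-t_0)\,\E[D;W\ge\tau].
\]
This proves \eqref{eq:rho}.

Choose $\ell=\ell(\eps)$ with $2^\ell\ge(\ell+2)/\eps$, and put $t_0=\eps w/(\ell+2)$. Since $w2^{-\ell}\le t_0$, Lemma~\ref{lem:tail}(ii) gives $\rho(w2^{-\ell},2t_0)\le e^{1-\theta t_0}$. Applying \eqref{eq:rho} $\ell$ times yields $\rho(w,\eps w)\le(Cd)^{\ell+1}e^{-\theta t_0}$. Finally, $\theta t_0=\Omega(d)$.
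\end{proof}

We turn to the dependence on $d$. The proof counts pivotal children, in the spirit of Menshikov's argument in percolation~\cite{Men}.

\begin{lemma}\label{lem:deriv}
Let $\lambda=\frac14\sqrt{d\log d}$. For every integer $w\ge1$,
\[
g(w):=d\,\frac{\partial}{\partial d}\log q_d(w)\ge\frac{\lambda w}{21\sigma}-\frac12 .
\]
\end{lemma}

\begin{proof}
Let $w\ge2$ and $s=s_w(\Pi)$. Write $\E^*$ for expectation restricted to $\{0<s<\infty\}$ and divided by $q(w)$. The event $W\ge w$ depends only on the numbers of points of $\Pi$ of each value, with values capped at $\lfloor w/2\rfloor$. These are finitely many independent Poisson variables, whose means are smooth in $d$ by induction on $w$. Differentiating gives
\[
g(w)=\E^*\Big[d\,\frac{\partial\mu}{\partial d}(s)\Big]=\E^*[\mu(s)(1+g(s))].
\]
In particular $g(w)>0$ for all $d>0$, while $g(1)=0$.

Put $M(w)=\E[W\mid W\ge w]$ and $\bar\sigma=1+d\,\E W\le21\sigma$. Mecke's formula and the two bounds in Lemma~\ref{lem:cap}(ii) give
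\[
\E^*\mu(s)=\E[D\mid W\ge w]-d\ge\log_2w-d,\qquad M(w)\le\bar\sigma+\E^*[\mu(s)M(s)].
\]
We prove by induction on $w$ that $\frac12+g(w)\ge\lambda M(w)/\bar\sigma$. This suffices, as $M(w)\ge w$.

If $\log_2w\le d+2\lambda$, then Lemma~\ref{lem:eta} gives $\mu(w)\ge d^{7/8-o(1)}\ge2\lambda$. Hence $M(w)\le\bar\sigma/\mu(w)\le\bar\sigma/(2\lambda)$, as required. Otherwise $\E^*\mu(s)\ge2\lambda$. Since $s\le w/2$, the induction hypothesis gives
\[
g(w)\ge\E^*\Big[\mu(s)\Big(\frac12+\frac{\lambda M(s)}{\bar\sigma}\Big)\Big]\ge\lambda+\frac{\lambda(M(w)-\bar\sigma)}{\bar\sigma}=\frac{\lambda M(w)}{\bar\sigma}.\qedhere
\]
\end{proof}

\section{Finding and completing crowns}\label{sec:complete}

Throughout this section $G=\G(n,p)$, the constant $\gamma\in(0,1/2]$ is fixed, and
\begin{equation}\label{eq:range}
d\to\infty,\qquad 2^d\le n,\qquad \tfrac12d^{3/4}\le h\le2d^{3/4},\qquad w\le2^{d+d^{0.6}}.
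\end{equation}
A crown means an $h$-crown. Note that $(10d)^{O(h)}=e^{o(d)}$ and $w2^{1-h}\le2^{k_0}$.

\begin{definition}
To \textbf{close} a discovered vertex is to expose the pairs joining it to undiscovered vertices. The neighbours found (only the first $10d$, if there are more) are discovered and become its children.

An \textbf{exploration} discovers a new vertex, its root, and closes it. A closed vertex is \textbf{inner} if it has depth less than $h-1$ and more than $k_1$ children, and \textbf{outer} otherwise. The children of inner vertices are closed in turn, while those of outer vertices stay \textbf{open}.

Put $\hW(v)=2^{\min(D(v),k_1)}$ if $v$ is outer. If $v$ is inner, let $\hW(v)$ be $F$ applied to the values of $\hW$ at its children. The exploration is \textbf{successful} for $w$ if $\hW\ge w$ at its root.
\end{definition}

We may run several explorations in succession. Their \textbf{penalty} is
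\[
\Phi=\sum_{v\text{ outer}}80^{d/100}\,0.22^{D(v)}+\#\{\text{inner vertices with fewer than $d^2/100$ open grandchildren}\}.
\]

Suppose that $n(1-2e^{-\gamma d})\le n'\le n$ and $i\le10d$. Direct calculation gives
\[
\Prob(\Bin(n',p)=i)=(1+O(e^{-cd}))\,\Prob(\Po(d)=i),
\]
and both variables reach $10d$ with probability at most $e^{-14d}$. Now take any procedure that closes $e^{o(d)}$ vertices, started when at most $ne^{-\gamma d}$ vertices have been discovered. Multiplying these estimates yields the following \textbf{comparison principle}. Each unlabelled outcome in which all vertices have fewer than $10d$ children has $1+o(1)$ times the probability that it has in $T_d$. The other outcomes have total probability at most $e^{-13d}$ in either model.

\begin{lemma}\label{lem:explore}
The following hold.
\begin{enumerate}
\item In $T_d$ there is an event $\mathcal B$ with $\Prob(\mathcal B)\le e^{-1.4d}$, outside which every vertex of depth at most $2h$ that is the root of a crown of weight $w$ among its descendants has capacity at least $w$.
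\item A given vertex of $G$ is the root of a crown of weight $w$ with probability $(1+o(1))q(w)+O(e^{-d})$.
\item An exploration started when at most $ne^{-\gamma d}$ vertices have been discovered is successful for $w$ with conditional probability $(1+o(1))q(w)+O(e^{-13d})$.
\item If a sequence of explorations always discovers at most $N\le ne^{-\gamma d}$ vertices, then $\E\Phi\le Ne^{-0.73d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal B$ be the event that some vertex $v$ of depth at most $3h$ has $W(v)<2^{\min(D(v),k_0)}$. Lemma~\ref{lem:eta} bounds its probability. In an acquisition tree of order $w$, a vertex of depth $h-1$ has a subtree of some order $t\le2^{k_0}$. It has at least $\log_2t$ children, and they lie in the crown. So outside $\mathcal B$ its image has capacity at least $t$, and the crown extends to an acquisition tree of order $w$.

(ii) The upper bound follows from Lemma~\ref{lem:mcd} and (i). For the lower bound, apply the comparison principle to breadth-first search to depth $h$.

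(iii) Suppose that a tree contains a crown of weight $w$ at its root. Then its exploration is successful, because an outer vertex $v$ of the crown has to supply at most $2^{\min(D(v),k_1)}$. So in $T_d$ the success probability is at least $q(w)$. Conversely, condition on a successful exploration of $T_d$ in which all vertices have fewer than $10d$ children. By Lemma~\ref{lem:eta}, all outer vertices have $W\ge\hW$ with probability $1-e^{-d/11+o(d)}$, and then the root has capacity at least $w$. Now apply the comparison principle.

(iv) Closing a vertex adds at most $80^{d/100}e^{-(0.78-o(1))d}\le e^{-0.735d}$ to the sum in expectation. Each child of an inner vertex has between $d/2$ and $k_1$ children with conditional probability at least $0.83$. The probability that fewer than $d/50$ of the first $k_1$ children do so is at most $\binom{k_1}{\lfloor d/50\rfloor}0.17^{k_1-d/50}\le e^{-d}$. Otherwise the inner vertex has at least $d^2/100$ open grandchildren.
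\end{proof}

Let $\delta=10^{-4}$. Call $G$ \textbf{expanding} if it has the following two properties.
\begin{itemize}
\item[(E1)] If $S,T$ are disjoint, $|S|\le\delta n$, and each vertex of $S$ has at least $d/100$ neighbours in $T$, then $|T|\ge10|S|$.
\item[(E2)] Any two disjoint sets of at least $\delta n$ vertices are joined by an edge.
\end{itemize}
Both hold w.h.p. By the union bound, their failure probabilities are at most
\begin{equation}\label{eq:exp}
\sum_{1\le s\le\delta n}\Big[(en/s)^{11}(3000s/n)^{d/100}\Big]^s=o(1)\qquad\text{and}\qquad4^ne^{-\delta^2dn}=o(1).
\end{equation}

The next lemma is the main embedding result. Three of its devices come from~\cite{BBDP}: spare leaves that absorb children of low degree, ``bereft'' vertices, and a final Hall-type argument.

\begin{lemma}\label{lem:complete}
Condition on a sequence of explorations that has discovered at most $ne^{-\gamma d}$ vertices. Suppose that $m\le2n2^{-d}$ of them are successful for $w$, where $mw\ge n\ge m$. Then there is an integer random variable $Z\ge0$ with
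\[
\E Z\le\Phi+n2^{-d}e^{-d/30}
\]
such that $a_t(G)\le m+d^5Z$ whenever $G$ is expanding.
\end{lemma}

\begin{proof}
We build $m$ disjoint acquisition trees that cover $V(G)$. If necessary we use \textbf{virtual} edges, which need not belong to $G$. The \textbf{demand} of a vertex is the intended order of its subtree. All trees will have fewer than $2d$ levels and at most $10d$ children per vertex. In particular, at most $2dn/t$ vertices have demand above $t$.

Give the $m$ roots positive demands, each at most $w$, with sum $n$. Using the definition of $\hW$, pass demands down through the inner vertices, so that each closed vertex $v$ has demand at most $\hW(v)$ and the acquisition condition holds at inner vertices. Closed vertices that receive no demand are \textbf{unused}. An outer vertex of demand $t\ge1$ \textbf{reserves} $\lceil\log_2t\rceil$ of its open children.

The \textbf{pool} consists of the vertices that are neither closed nor reserved. No pair of non-closed vertices has been exposed. Below, vertices are always reserved uniformly at random among the eligible ones, and they then leave the pool. A vertex with too few neighbours in the pool makes up the difference by virtual edges to random pool vertices.

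\medskip
\textbf{Step 1: reducing the demands.}
A \textbf{task} is a vertex of demand $t\ge2$ with $j=\lceil\log_2t\rceil\le k_1$ reserved children. The initial tasks are the outer vertices of demand at least 2. The slots $0,\dots,j-1$ of a task carry the demands
\[
1,\ 2,\ \dots,\ 2^{j-2},\ t-2^{j-1},
\]
so slot $i$ carries at most $2^i$.

For each reserved child in turn, expose its neighbours in the pool. Let $\xi$ be their number if this is at least $d/50$, and let $\xi=0$ otherwise. The child takes the highest free slot not exceeding $\xi$. If there is none, it takes any free slot, and the task \textbf{fails}. Let $t'$ be the demand it receives.
\begin{itemize}
\item If $2^{d/200}\le t'\le2^{d/100}$, the child becomes a \textbf{hub}. It reserves the neighbours specified in Step 2, of which there are at most $d/50$.
\item For any other $t'\ge2$, it reserves $\lceil\log_2t'\rceil$ neighbours and becomes a task.
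\end{itemize}
Unless the task fails, the child has enough neighbours. Continue until no task remains.

A vertex of the final forest that is not in the subtree of one of these hubs is of one of three kinds. It is closed, or it has demand above $2^{d/100}$, or it lies in a subtree of order below $2^{d/200}$ whose parent is of the first two kinds. The number of such vertices is at most
\[
\big(m(10d)^h+2dn2^{-d/100}\big)\big(1+2d\,2^{d/200}\big)\le n2^{-d/300}.
\]
There are at most $n2^{-d/200}$ hubs so far. Hence the pool has $(1-O(e^{-cd}))n$ vertices throughout this step, and \eqref{eq:park} applies. By Lemma~\ref{lem:park}, the expected number of failed tasks is at most
\begin{equation}\label{eq:tasks}
ne^{-3d/2}+2dn2^{-k_0}e^{-d/11}.
\end{equation}

\medskip
\textbf{Step 2: growing from the hubs.}
Let a hub have demand $1000s+r$ with $0\le r<1000$, and put $j=\lceil\log_2s\rceil$. It has reserved $j+899+r$ neighbours. Declare $r$ of them leaves and $800$ of them \textbf{bereft}, without exposing anything further at these vertices.

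Examine the other $j+99$ in turn. Each one that has at least $d/50$ neighbours in the pool receives one of the $j$ demands
\[
1000\cdot1,\ \ 1000\cdot2,\ \ \dots,\ \ 1000\cdot2^{j-2},\ \ 1000(s-2^{j-1}),
\]
if any is left. It then becomes a hub and makes its own reservations. The remaining 99 are leaves. If 100 examined vertices have too few neighbours, the hub \textbf{fails}, and we assign the leftover demands with the help of virtual edges. Continue until all hubs have been treated.

Each hub still lacks exactly 100 vertices, which Steps 3 and 4 will supply within subtrees of order at most two. It can then take its leaves and these small subtrees to reach weight $1000+r$, and afterwards take the hubs among its children in order. So it meets its demand exactly.

The hubs from Step 1 have total demand $(1-o(1))n$. Hence there are $(1-o(1))n/1000$ hubs in all, and the set $B$ of bereft vertices has size $(0.8-o(1))n$. At the end $(0.1-o(1))n$ vertices are unplaced, so the pool always has at least $0.09n$ vertices. An examined vertex therefore has too few neighbours with probability at most $e^{-d/40}$. A hub fails with probability at most $(de^{-d/40})^{100}\le e^{-2d}$.

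\medskip
\textbf{Step 3: the unused inner vertices.}
Steps 1 and 2 are invariant under permutations of the initial pool. So its hubs form a uniformly random subset of it, of density at least $1/2000$. Likewise $B$ is a uniformly random subset of it, of density at least $0.79$. The open children of unused outer vertices belong to the initial pool.

Let $v$ be an unused inner vertex, so that its children are unused too. If some open grandchild $z$ of $v$ is a hub, let $u$ be the vertex between them. Make $u$ a child of $z$ and make $v$ a child of $u$. Different vertices $v$ use different $u$ and $z$. If $v$ has at least $d^2/100$ open grandchildren, it stays unplaced with probability at most $(1-1/2000)^{d^2/100}\le e^{-d}$.

\medskip
\textbf{Step 4: the last leaves.}
Each hub $z$ now lacks $r_z\in\{98,100\}$ vertices. The set $R$ of unplaced vertices has size $\sum_zr_z$. We want to attach the vertices of $R$ to distinct bereft vertices, so that exactly $r_z$ go to the bereft children of $z$.

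A vertex of $R$ is \textbf{bad} if it has fewer than $d/100$ neighbours in $B$. A hub is \textbf{bad} if more than 400 of its bereft children have fewer than $d/100$ neighbours in $R$. Let $\beta_1$ and $\beta_2$ count the bad vertices and the bad hubs.

No pair between $B$ and the final pool has been exposed. So a hub is bad with probability at most $2^{800}e^{-10d}$. For bad vertices we use $\Prob(X<d/100)\le80^{d/100}\,\E\,80^{-X}$. A pool vertex is bad with probability at most $e^{-0.73d}$. An unused outer vertex $v$ has a hypergeometric number of bereft children, so it is bad with probability at most $80^{d/100}0.22^{D(v)}$. Together with Step 3 this gives
\begin{equation}\label{eq:bad}
\E(\beta_1+\beta_2)\le\Phi+2ne^{-0.73d}.
\end{equation}

Form a network as follows. The source sends capacity 1 to each vertex of $R$. Edges of $G$ from $R$ to $B$ have infinite capacity. Each bereft vertex sends capacity 1 to its hub, and hub $z$ sends capacity $r_z$ to the sink. For a set $I$ of hubs, let $B_I$ be the set of their bereft children and let $r(I)=\sum_{z\in I}r_z$. By the max-flow min-cut theorem, a maximum integral flow falls short of $|R|$ by the maximum of
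\[
|S|-|T|-r(I),\qquad\text{where } S\subseteq R\text{ and }T=(N(S)\cap B)\setminus B_I .
\]
Let $J$ be the set of hubs outside $I$, and let $B'=B_J\setminus T$. There is no edge between $S$ and $B'$. If $G$ is expanding, then (E2) leaves two cases.
\begin{itemize}
\item If $|S|<\delta n$, apply (E1) to the vertices of $S$ that are not bad. We get $10(|S|-\beta_1)\le|T|+800|I|\le10(|T|+r(I))$. The shortfall is at most $\beta_1$.
\item If $|B'|<\delta n$, note that at least $400(|J|-\beta_2)-|T|$ vertices of $B'$ have at least $d/100$ neighbours in $R$, all of them outside $S$. By (E1), $|R\setminus S|$ is at least this number. The shortfall equals $r(J)-|T|-|R\setminus S|$, which is at most $400\beta_2$.
\end{itemize}
Thus at most $\beta_1+400\beta_2$ virtual edges complete the forest.

\medskip
Let $Z$ be the total number of failed tasks, failed hubs, bad vertices and bad hubs. The bound on $\E Z$ follows from \eqref{eq:tasks}, Step 2 and \eqref{eq:bad}, since $0.73>\log2+1/30$. If $G$ is expanding, there are at most $4d^2Z$ virtual edges. For each of them, consider the path from the root to its upper end, and delete all edges from the vertices of this path to their children. This creates at most $20d^2$ new components per virtual edge. Every resulting component is an acquisition tree in $G$, so $a_t(G)\le m+80d^4Z$.
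\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:hit}}\label{sec:main}

Define $d_-<d^*<d_+$ by
\[
nq_{d_-}(n)=1/\log n,\qquad nq_{d_+}(n)=\log^3n .
\]
We begin by locating these values.

\begin{lemma}\label{lem:window}
Uniformly for $d\in[d_-,d_+]$, we have $n=\Theta(\sigma\log n)$ and $\kappa=L+O(L^{1/4}\log L)$. Moreover, $d_+-d_-=O(\sqrt{\log\log n/\log n})$.
\end{lemma}

\begin{proof}
Since $q_d(n)\le\Prob(\Po(d)\ge L)$, we have $d_-\ge L/6$. Lemma~\ref{lem:eta} gives $q_{2L}(n)\ge1/2$, so $d_+\le2L$. For $d\in[d_-,d_+]$ we have $\mu(n)<1/8$, and so $n>\sigma/2$. The first two claims now follow from Lemma~\ref{lem:tail}(iii) and (i). Lemma~\ref{lem:deriv} then gives $\frac{\partial}{\partial d}\log q_d(n)=\Omega(\sqrt{L\log L})$ on this interval. Across the interval, $\log q_d(n)$ increases by $4\log\log n$.
\end{proof}

Inverting \eqref{eq:kappa} gives the expansion of $d^*$ in Theorem~\ref{thm:main}. It also shows that \eqref{eq:range} holds for $d\in[d_-,d_+]$, with $w=n$ and $h=\lceil(\log n)^{3/4}\rceil$. In this range $n2^{-d}=n^{o(1)}$.

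Let $\mathcal C_v$ be the event that $v$ is the root of a crown of weight $n$. Let $\mathcal T_v$ be the event that the ball of radius $3h$ around $v$ induces a tree. Let $\mathcal D$ be the event that the maximum degree is less than $10d$. Note that $\Prob(\overline{\mathcal D})\le ne^{-14d}$.

\begin{lemma}\label{lem:static}
Uniformly for $d\in[d_-,d_+]$,
\begin{enumerate}
\item $\Prob(\mathcal C_v\cap\mathcal D\cap\overline{\mathcal T_v})\le n^{-1-c}$;
\item $\Prob(\mathcal C_v\cap\mathcal D\cap\{G\text{ is expanding}\}\cap\{a_t(G)>1\})\le n^{-1-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Run breadth-first search from $v$ to depth $3h$. On $\mathcal D$ it finds the whole ball, and leaves $n^{o(1)}$ pairs in it unexposed. The probability that at least two of these pairs are edges is at most $n^{-2+o(1)}$. If exactly one is an edge and $\mathcal C_v$ holds, then by Lemma~\ref{lem:cap}(iii) the search tree contains a crown of weight $\lceil n/2\rceil$ rooted at $v$. By Lemmas~\ref{lem:explore}(ii), \ref{lem:tail}(iii) and~\ref{lem:window}, the search tree contains such a crown with probability at most $n^{-c}$. Given the search tree, an extra edge has probability at most $n^{-1+o(1)}$.

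(ii) By (i) we may assume $\mathcal T_v$. Then the exploration from $v$ is successful for $n$. Apply Lemma~\ref{lem:complete} with $m=1$. The probability that the exploration is successful and $Z\ge1$ is at most
\[
\E\Phi+\Prob(\text{success})\,n2^{-d}e^{-d/30}.
\]
By Lemma~\ref{lem:explore}, $\E\Phi\le e^{-0.73d+o(d)}\le n^{-1.05}$ and $\Prob(\text{success})=O(\log^3n/n)$.
\end{proof}

\begin{lemma}\label{lem:second}
W.h.p.\ $G$ has no crown of weight $n$ when $d=d_-$, and w.h.p.\ it has one when $d=d_+$.
\end{lemma}

\begin{proof}
Let $X$ count the vertices $v$ for which $\mathcal C_v$ holds. Lemma~\ref{lem:explore}(ii) gives $\E X\sim nq(n)$, which settles the case $d=d_-$.

Let $d=d_+$. Crowns whose roots are at distance more than $2h$ are disjoint. By the BK inequality, $\operatorname{Var}X$ is therefore at most the expected number of ordered pairs $(u,v)$ at distance at most $2h$ for which $\mathcal C_u$ and $\mathcal C_v$ hold. The cases in which $\mathcal D$ or $\mathcal T_u$ fails contribute $o(1)$, by Lemma~\ref{lem:static}(i). By the comparison principle, it remains to count the vertices $v$ in $T_d$, with $u$ as the root, when all vertices of depth less than $3h$ have fewer than $10d$ children.

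The event $\mathcal B$ contributes at most $e^{-1.4d+o(d)}=o(1/n)$. Outside $\mathcal B$, the event $\mathcal C_u$ implies $\mathcal A=\{W\ge n\}$. Also $\mathcal C_v$ implies $W(v)\ge n/2$, as we see by deleting the edge above $v$. Vertices $v$ of depth at most two contribute $O(d^2q(n))$.

Now let $v$ have depth $\ell\in[3,2h]$, and condition on everything except the subtree at $v$. Then $\mathcal A$ is either impossible or has the form $\{W(v)\ge\tau\}$ with $1\le\tau\le n/8$. By Lemma~\ref{lem:tail}(ii), the conditional probability of $W(v)\ge n/2$ given $\mathcal A$ is at most $e^{1-\theta n/4}\le e^{-cd}$. If $N_\ell$ is the number of vertices of depth $\ell$, then the Cauchy--Schwarz inequality gives
\[
\E[N_\ell;\mathcal A]\le(10d)^\ell q(n)+\big(e^{-13d}\,\E N_\ell^2\big)^{1/2}\le e^{o(d)}q(n).
\]
So these depths contribute $o(q(n))$ in total. Altogether
\[
\operatorname{Var}X=O(d^2nq(n))=O(\log^5n)=o\big((\E X)^2\big),
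\]
and Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hit}]
Give each pair of vertices an independent exponential clock of rate $1/n$. Let $G_t$ consist of the pairs whose clocks have rung by time $t$. The edges arrive in uniformly random order, and $G_d$ is distributed as $\G(n,p)$.

By Lemma~\ref{lem:second}, w.h.p.\ the first crown of weight $n$ appears during $[d_-,d_+]$. W.h.p.\ every $G_d$ in this interval is expanding and satisfies $\mathcal D$. Indeed, it suffices to check (E2) in $G_{d_-}$, and to check (E1) and $\mathcal D$ in $G_{d_+}$ with the parameter $d_-$. The estimates \eqref{eq:exp} still apply, because $d_+\sim d_-$.

Let $Y_d$ count the pairs $(v,e)$ such that the event in Lemma~\ref{lem:static}(ii) holds in $G_d$ and the edge $e$ lies in every crown of weight $n$ rooted at $v$. On $\mathcal D$ a crown has $n^{o(1)}$ edges, so $\E Y_d\le n^{-c+o(1)}$.

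Apart from the exceptional events above, Theorem~\ref{thm:hit} can fail only if, for some $t\in[d_-,d_+]$, a pair $(v,e)$ is counted by $Y_t$ at the moment $t$ at which $e$ arrives. Let $p_t=1-e^{-t/n}$. The arrival time of $e$ has density $(1-p_t)/n$. Given that $e$ arrives at time $t$, the graph $G_t$ is $\G(n,p_t)$ conditioned to contain $e$. So the expected number of such pairs is
\[
\int_{d_-}^{d_+}\frac{1-p_t}{np_t}\,\E Y_t\,\mathrm dt=o(1).
\]
This proves Theorem~\ref{thm:hit}.

In particular, w.h.p.\ $a_t(G_{d_-})>1$ and $a_t(G_{d_+})=1$. Adding edges cannot increase $a_t$, and $d-np=O(\log^2n/n)$ in this range. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:window}.
\end{proof}

\section{Proof of Theorem~\ref{thm:value}}\label{sec:value}

The expansion of $\log_2\Lambda$ follows from Lemma~\ref{lem:Lambda}, Lemma~\ref{lem:tail}(i) and \eqref{eq:kappa}. It suffices to prove the two bounds with a constant multiple of $\eps$ in place of $\eps$, for small $\eps$.

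\begin{proof}[Proof of the lower bound]
Let $w=(1+\eps)(\Lambda+1)$. By Lemma~\ref{lem:Lambda}, $q(w)\le e^{-cd}q(\Lambda+1)\le e^{-cd}/\Lambda$. For a large constant $C$, Lemma~\ref{lem:tail}(iii) gives
\[
\E[W;W\ge w]\le(Cd\sigma+1)\,q(w)+\sum_{t>Cd\sigma}e^{2-t/(20\sigma)}=o(1).
\]
Let $W_G(v)$ be the largest weight that $v$ can acquire in $G=\G(n,p)$. By Lemma~\ref{lem:mcd}, it is stochastically dominated by $W$. Markov's inequality shows that w.h.p.\ the values $W_G(v)$ that are at least $w$ have sum $o(n)$. So after any sequence of moves, weight $(1-o(1))n$ lies on vertices of weight less than $w$. Hence $a_t(G)\ge(1-o(1))n/w$.
\end{proof}

\begin{proof}[Proof of the upper bound]
If $d>\log_2n$, then w.h.p.\ $a_t(G)=1$ by Theorem~\ref{thm:main}. So assume that $2^d\le n$. Let $h=\lceil d^{3/4}\rceil$, $w=\lfloor(1-\eps)\Lambda\rfloor$ and $m=\lceil n/w\rceil$. Then \eqref{eq:range} holds, $\Lambda=2^de^{o(d)}$, and $m\le2n2^{-d}$. By Lemma~\ref{lem:Lambda}, there is a constant $\gamma\in(0,0.01)$ with
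\[
q(w)\ge e^{3\gamma d}q(\Lambda)\ge e^{3\gamma d}/\Lambda .
\]

Run $\lfloor ne^{-2\gamma d}\rfloor$ explorations in succession. They discover at most $ne^{-\gamma d}$ vertices. By Lemma~\ref{lem:explore}(iii), the number that are successful for $w$ dominates a binomial variable with mean at least $n2^{-d}e^{\gamma d/2}$. So w.h.p.\ at least $m$ are successful. In that case apply Lemma~\ref{lem:complete}, and otherwise put $Z=0$.

Lemma~\ref{lem:explore}(iv) gives $\E Z\le2n2^{-d}e^{-d/30}$. Hence w.h.p.\ $d^5Z\le\eps n/\Lambda$. Since $G$ is expanding w.h.p., we conclude that w.h.p.
\[
a_t(G)\le\lceil n/w\rceil+\lfloor\eps n/\Lambda\rfloor\le\lceil(1+3\eps)n/\Lambda\rceil.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Theorem~\ref{thm:hit} identifies the moment at which $a_t$ becomes 1, and Theorem~\ref{thm:main} confines that moment to an interval of length $O(\sqrt{\log\log n/\log n})$ in $np$. We have not shown that this length is optimal. Since $\log(1/q_d(n))$ has order $n/\sigma$, and $\sigma$ should roughly double when $d$ increases by one, we expect the true width to be of order $1/\log n$. The limiting distribution inside the window is also open.

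The quantities $d^*$ and $\Lambda$ are defined through a recursion. In terms of the explicit function $\kappa$, we proved that $\log_2\Lambda(d)=\kappa+O(d^{1/4}\log d)$. Heuristically, the bottleneck that produces $\kappa$ recurs at the scales $d^{1/4},d^{1/8},\dots$, up to logarithmic factors. It would be interesting to find the corresponding terms.

Finally, Theorem~\ref{thm:value} requires $d\to\infty$. It does not decide whether $a_t(\G(n,d/n))/n$ converges in probability for every fixed $d$.

\end{document}
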